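\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\p}{\mathbb P}
\newcommand{\scF}{\mathcal F}
\newcommand{\crl}[1]{\left\{ #1 \right\}}
\newcommand{\brak}[1]{\left( #1 \right)}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{Example}{\begin{example}\rm}{\end{example}}
\newenvironment{Remark}{\begin{remark}\rm}{\end{remark}}

\title{BSDEs with bounded Malliavin derivatives:\\ a proof by one adapted shift}
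\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cheridito and Nam that the BSDE
$$
Y_t = \xi + \int_t^T f(s,Y_s,Z_s)ds - \int_t^T Z_s dW_s
$$
has a unique solution with bounded $Z$ when $\xi$ and $f$ have bounded Malliavin derivatives and
$f$ is Lipschitz in $y$ and locally Lipschitz in $z$. We add a drift to $W$ on the set where $Z$
exceeds the asserted bound, and It\^{o}'s product rule shows that this set is null. The solution is
never differentiated, and the driver is not smoothed. The proof yields the same bound on $Z$ as the
original one and does not need the hypothesis that the Malliavin derivative of $f$ be Lipschitz in $(y,z)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is about the backward stochastic differential equation (BSDE)
\be \label{bsde}
Y_t = \xi + \int_t^T f(s,Y_s,Z_s)ds - \int_t^T Z_s dW_s, \quad 0 \le t \le T,
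\ee
in which $Y$ is real-valued and $W$ is an $n$-dimensional Brownian motion.
Pardoux and Peng \cite{PP90} solved it for Lipschitz drivers $f$, and Kobylanski \cite{Kobylanski}
for bounded $\xi$ and drivers of quadratic growth in $z$. For faster growth, Delbaen et al. \cite{DHB}
found that existence and uniqueness can both fail even though $\xi$ is bounded. Positive results
under regularity assumptions were obtained by Richou \cite{Richou} for Markovian equations and by
Cheridito and Stadje \cite{CS} for convex drivers. Cheridito and Nam \cite[Theorem 2.2]{CN} needed
neither structure. They proved that if $\xi$ and $f$ have bounded Malliavin derivatives, then
\eqref{bsde} has a unique solution with bounded $Z$, however fast $f$ grows in $z$.

The difficulty in their theorem is to bound $Z$, for a Lipschitz driver, independently of the
Lipschitz constant in $z$. The proof in \cite{CN} mollifies the driver and invokes
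Proposition 5.3 of El Karoui et al. \cite{ElKaroui}, according to which the solution is Malliavin
differentiable, its derivative solves a linear BSDE, and $Z_t = D_tY_t$. The derivative is bounded by
comparison, and the mollification is removed by a stability estimate on successive short intervals.
The related results we know of also differentiate the equation. This is the case in
Briand and Elie \cite{BE} for quadratic drivers, in Geiss and Steinicke \cite{GS} for L\'evy noise,
and, with a path derivative, in Nam \cite{Nam} for continuous martingales.
Mastrolia et al. \cite{MPR} gave other sufficient conditions for differentiability by means of
deterministic shifts of $W$. In a mean-field setting, Zhang \cite[Remark 3.8]{Zhang} obtains it from a
uniform bound on the Malliavin derivative of the driver in place of a Lipschitz condition on that derivative.

In this paper we bound $Z$ directly. Adding a drift $h$ to the $i$-th component of $W$ leaves $Y_0$
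unchanged and adds the term $Z^i_t h_t\,dt$ to the dynamics of $Y$. On the other hand, it changes $\xi$ and $f$
by at most a multiple of $\int |h_t| dt$. If $a_i$ is the asserted bound, we take
$$
h_t = \sgn(Z^i_t) 1_{\crl{|Z^i_t| > a_i(t)}}.
$$
Unless $h$ vanishes, the shifted solution then gains more than the change in the data allows.
Apart from the Pardoux--Peng theorem and basic It\^{o} calculus, including Girsanov's theorem, the argument
uses only the definition of $\bbD^{1,2}$. It requires no differentiability theorem for BSDEs,
no identification of $Z$ with a derivative of $Y$, no mollification, no stability estimate and no
$L^p$-theory of BSDEs.

The tools are known. The truncation of the driver and the function $a_i$ come from \cite{CN}.
Perturbing $W$ by an adapted drift is the method of Bismut \cite{Bismut}. That a bounded Malliavin
derivative amounts to Lipschitz continuity along deterministic shifts is a theorem of
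Enchev and Stroock \cite{ES}, and Lemma \ref{lemmalip} below is a version of one direction of it for adapted shifts.
The exponential weight we use is the one from the strict comparison theorem in \cite[Theorem 2.2]{ElKaroui}.
Closest in spirit are Geiss and Ylinen \cite{GY} and Bartl and Tangpi \cite{BT}, who compare a solution
with a copy driven by a modified path. The former obtain $L^p$-estimates by decoupling, and the latter show
that $Y$ is Lipschitz in the path if the data are. The step we have not found in the literature is to
choose the drift from the solution itself, which gives the pointwise bound on $Z$ at once.

Section \ref{sec:main} states and proves the theorem. Section \ref{sec:shift} supplies the two
lemmas on shifts used in the proof, neither of which involves BSDEs.

\section{BSDEs whose data have bounded Malliavin derivatives}
\label{sec:main}

We work on a probability space $(\Omega,\scF,\p)$ with the augmented filtration $(\scF_t)_{0 \le t \le T}$
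of $W$ and write $\mathcal P$ for the predictable sigma-algebra. The terminal condition $\xi$ is
$\scF_T$-measurable, and $f : [0,T] \times \Omega \times \bbR \times \bbR^n \to \bbR$ is
$\mathcal P \otimes \mathcal B(\bbR) \otimes \mathcal B(\bbR^n)$-measurable. By a solution we mean a
predictable pair $(Y,Z)$ that satisfies $\int_0^T (|f(t,Y_t,Z_t)| + |Z_t|^2) dt < \infty$ and \eqref{bsde}.
Relations between random variables hold almost surely, products of vectors are scalar products,
and $e_i$ is the $i$-th unit vector of $\bbR^n$. We use the following spaces:
\begin{itemize}
\item $\bbS^p$ consists of the continuous adapted processes $X$ with $\sup_t |X_t| \in L^p$.
\item $\bbH^p$, $p < \infty$, consists of the predictable processes $X$ with
$(\int_0^T |X_t|^2 dt)^{1/2} \in L^p$, and $\bbH^\infty$ of those that are bounded $dt \otimes d\p$-a.e.
\item $\bbD^{1,2}$ is the closure, in the norm $\|G\|_{1,2} = (\bbE[G^2 + \int_0^T |D_rG|^2 dr])^{1/2}$,
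of the smooth random variables
\be \label{smooth}
G = \phi\brak{\int_0^T k_1 dW, \dots, \int_0^T k_m dW}, \quad
D_r G = \sum_{j=1}^m \partial_j \phi(\cdots) k_j(r).
\ee
Here $k_j \in L^2([0,T];\bbR^n)$, and $\phi$ is $C^\infty$ with all derivatives of polynomial growth;
see Nualart \cite{Nualart}. The components of $D_rG$ are written $D^i_rG$.
\item $\bbL^{1,2}_a$ consists of the progressively measurable processes $X$ such that $X_t \in \bbD^{1,2}$
for almost all $t$, $DX$ has a progressively measurable version, and $\int_0^T \|X_t\|^2_{1,2} dt < \infty$.
\end{itemize}

Fix constants $A_1, \dots, A_n, B \in \bbR_+$ and square-integrable Borel functions
$q_1, \dots, q_n : [0,T] \to \bbR_+$, and set
$$
a_i(t) := \brak{A_i + \int_t^T q_i(s) e^{-B(T-s)} ds} e^{B(T-t)}, \quad
Q := \Big(\sum_{i=1}^n a_i(0)^2\Big)^{1/2}.
$$
The function $a_i$ is nonnegative, nonincreasing and absolutely continuous, with
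\be \label{ode}
a_i' = -Ba_i - q_i, \quad a_i(T) = A_i.
\ee
Our hypotheses are the first three of the four conditions in \cite{CN}:
\begin{itemize}
\item[(A1)] $\xi \in \bbD^{1,2}$, and $|D^i_r \xi| \le A_i$ $dr \otimes d\p$-a.e. for every $i$.
\item[(A2)] For some nondecreasing $\rho : \bbR_+ \to \bbR_+$ and all $t,y,y',z,z'$,
$$
|f(t,y,z) - f(t,y',z')| \le B|y-y'| + \rho(|z| \vee |z'|)|z-z'|.
$$
\item[(A3)] $f(.,0,0) \in \bbH^4$. Moreover, whenever $y \in \bbR$ and $|z| \le Q$, the process
$f(.,y,z)$ belongs to $\bbL^{1,2}_a$, and $|D^i_r f(t,y,z)| \le q_i(t)$ $dr \otimes d\p$-a.e.
for every $i$ and almost all $t$.
\end{itemize}

\begin{theorem} \label{thmmain}
Under {\rm (A1)--(A3)}, there is exactly one solution $(Y,Z)$ of \eqref{bsde} in
$\bbS^4 \times \bbH^\infty$. It satisfies
\be \label{Zbound}
|Z^i_t| \le a_i(t) \quad dt \otimes d\p\mbox{-a.e.}, \quad i = 1, \dots, n.
\ee
\end{theorem}

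\begin{Remark} \label{rmk}
Theorem 2.2 of \cite{CN} draws the same conclusion under (A1)--(A3) and a further condition (A4), which asks that
$$
|D_r f(t,y,z) - D_r f(t,y',z')| \le K_{rt}(|y-y'| + |z-z'|) \quad \mbox{for } |z|,|z'| \le Q,
$$
where $\int_0^T \|K_{r.}\|^4_{\bbH^4} dr < \infty$. Example \ref{ex} shows that this does not follow
from (A1)--(A3). We use $f(.,0,0) \in \bbH^4$ only to show that $Y \in \bbS^4$. Without it, the proof gives the theorem
with $\bbS^2$ in place of $\bbS^4$, and so it also covers Remark 2.3 of \cite{CN}.
\end{Remark}

The only result on BSDEs that we quote is the following; see also \cite[Section 2]{ElKaroui}.

\begin{proposition} {\bf (Pardoux and Peng, 1990)} \label{propPP}
If $\xi \in L^2$, $f(.,0,0) \in \bbH^2$ and $f$ is Lipschitz in $(y,z)$ uniformly in $(t,\omega)$,
then \eqref{bsde} has exactly one solution in $\bbS^2 \times \bbH^2$.
\end{proposition}

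Next we define shifts. Let $u$ be an $\bbR^n$-valued predictable process with $|u| \le 1$, and set
$$
W^u_t := W_t + \int_0^t u_s ds, \quad
\frac{d\p^u}{d\p} := \exp\brak{-\int_0^T u_s dW_s - \frac12 \int_0^T |u_s|^2 ds}.
$$
By Girsanov's theorem, $W^u$ is an $(\scF_t)$-Brownian motion under the equivalent probability measure $\p^u$.
An $\scF_T$-measurable random variable can be written as $F = \varphi(W)$ for a Borel function $\varphi$
on path space, and a predictable process as $X_t = \psi(t,W)$ for a functional $\psi$ that is predictable
in the coordinate filtration. We put
$$
F^u := \varphi(W^u), \quad X^u_t := \psi(t,W^u).
$$
Then $X^u$ is predictable. Since $W^u$ has the same law under $\p^u$ as $W$ under $\p$, and $\p^u \sim \p$,
these definitions do not depend on $\varphi$ and $\psi$ up to null sets, and almost sure relations
between random variables remain true when all of them are shifted.

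We begin with the case where (A2) and (A3) hold in a global form:
\begin{itemize}
\item[(A2')] For some $L \in \bbR_+$ and all $t,y,y',z,z'$,
$$
|f(t,y,z) - f(t,y',z')| \le B|y-y'| + L|z-z'|.
$$
\item[(A3')] The second sentence of (A3) holds for all $(y,z) \in \bbR \times \bbR^n$.
\end{itemize}

\begin{proposition} \label{propbound}
Under {\rm (A1), (A2')} and {\rm (A3')}, the solution $(Y,Z) \in \bbS^2 \times \bbH^2$ of \eqref{bsde}
satisfies \eqref{Zbound}.
\end{proposition}

\begin{proof}
Fix $i$, write $a = a_i$, $q = q_i$ and $g_t = f(t,Y_t,Z_t)$, and define
$$
h_t := \sgn(Z^i_t) 1_{\crl{|Z^i_t| > a(t)}}, \quad u_t := h_t e_i, \quad H_t := \int_0^t |h_s| ds,
$$
$$
U_t := Y^u_t - Y_t - a(t) H_t, \quad V_t := Z^u_t - Z_t.
$$
Since $Y_0$ is a constant, $U_0 = 0$. By Lemma \ref{lemmalip} below, $U_T = \xi^u - \xi - A_i H_T \le 0$.

For fixed $(y,z)$, (A2') gives $|g_t - f(t,y,z)| \le B|Y_t - y| + L|Z_t - z|$, and Lemma \ref{lemmalip}
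gives $|f(t,y,z)^u - f(t,y,z)| \le q(t) H_t$ for almost all $t$. Adding these two inequalities and the shift
of the first, we get
$$
|g^u_t - g_t| \le q(t) H_t + B\brak{|Y^u_t - y| + |Y_t - y|} + L\brak{|Z^u_t - z| + |Z_t - z|}.
$$
Outside a single $dt \otimes d\p$-null set this holds for all rational $(y,z)$. So we may let $(y,z)$ tend
to $(Y_t,Z_t)$, and since $|Y^u - Y| \le |U| + aH$,
\be \label{gdiff}
|g^u - g| \le (q + Ba) H + B|U| + L|V|.
\ee
Lemma \ref{lemmashift} below and \eqref{ode} show that $dU = \alpha \, dt + V dW$, where
$$
\alpha = g - g^u + (q + Ba) H + Vu + Z^i h - a|h|.
$$
Our choice of $h$ makes $Z^i h - a|h| = (|Z^i| - a)^+$. Hence, by \eqref{gdiff},
\be \label{drift}
\alpha + B|U| + (L+1)|V| \ge (|Z^i| - a)^+.
\ee

Set $\beta := B \sgn(U)$ and $\gamma := (L+1) 1_{\crl{V \neq 0}} V/|V|$, and let $\Gamma > 0$ solve
$d\Gamma = \Gamma(\beta dt + \gamma dW)$, $\Gamma_0 = 1$. The drift of $\Gamma U$ is
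$\Gamma(\alpha + \beta U + \gamma V)$, which is $\Gamma$ times the left side of \eqref{drift}.
So if the stopping times $\tau_k \uparrow T$ localize the local martingale part of $\Gamma U$, then
$$
\bbE \int_0^{\tau_k} \Gamma_t (|Z^i_t| - a(t))^+ dt \le \bbE[\Gamma_{\tau_k} U_{\tau_k}].
$$
We have $\Gamma \in \bbS^3$ because $\beta$ and $\gamma$ are bounded, and $U \in \bbS^{3/2}$ by
Lemma \ref{lemmashift}. Thus $\sup_t |\Gamma_t U_t|$ is integrable, and letting $k \to \infty$ gives
$$
\bbE \int_0^T \Gamma_t (|Z^i_t| - a(t))^+ dt \le \bbE[\Gamma_T U_T] \le 0.
$$
As $\Gamma > 0$, this proves \eqref{Zbound}.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thmmain}}\\
For $R \ge 0$ let $\pi_R$ be the projection of $\bbR^n$ onto the ball $\crl{|z| \le R}$, and set
$f_R(t,y,z) := f(t,y,\pi_R z)$. Since $\pi_R$ is $1$-Lipschitz, $f_R$ satisfies (A2') with $L = \rho(R)$,
and $f_Q$ also satisfies (A3'). By Propositions \ref{propPP} and \ref{propbound}, the BSDE with driver $f_Q$
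has a solution $(Y,Z) \in \bbS^2 \times \bbH^2$ obeying \eqref{Zbound}. In particular $|Z| \le Q$,
so $(Y,Z)$ solves \eqref{bsde}. Gronwall's lemma, applied to
$Y_t = Y_0 - \int_0^t f(s,Y_s,Z_s) ds + \int_0^t Z_s dW_s$, yields
$$
\sup_t |Y_t| \le e^{BT} \brak{|Y_0| + \int_0^T |f(s,0,0)| ds + \rho(Q) Q T
+ \sup_t \Big|\int_0^t Z_s dW_s\Big|}.
$$
The right side is in $L^4$ by (A3) and the Burkholder--Davis--Gundy inequality, so $Y \in \bbS^4$.

Any two solutions in $\bbS^2 \times \bbH^\infty$ solve the BSDE with driver $f_R$ once $R$ is large
enough. They therefore coincide by Proposition \ref{propPP}.
\qed

\begin{Example} \label{ex}
Take $n = 1$ and $f(t,y,z) = |W_t - y| + z^4$. Then $D_r f(t,y,z) = \sgn(W_t - y) 1_{\crl{r \le t}}$,
and (A2)--(A3) hold with $B = 1$ and $q_1 \equiv 1$. So Theorem \ref{thmmain} applies to every $\xi$
satisfying (A1). But for $r < t$, condition (A4) would force $2 \le K_{rt}(y' - y)$ for all
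rational $y < W_t < y'$, which is impossible for finite $K_{rt}$.
\end{Example}

\section{Adapted shifts and bounded Malliavin derivatives}
\label{sec:shift}

It remains to prove the two lemmas. In both, $u$ is predictable with $|u| \le 1$, and all norms are taken
under $\p$. For deterministic $u$, part b) of the first lemma can be found in \cite[Section 3]{MPR}.

\begin{lemma} \label{lemmashift}
\begin{itemize}
\item[{\rm a)}] $\|F^u\|_{L^{3/2}} \le e^T \|F\|_{L^2}$ for every $F \in L^2(\scF_T)$.
\item[{\rm b)}] Let $X_t = x + \int_0^t b_s ds + \int_0^t Z_s dW_s$ with $x \in \bbR$ and $b, Z \in \bbH^2$. Then
$$
X^u_t = x + \int_0^t (b^u_s + Z^u_s u_s) ds + \int_0^t Z^u_s dW_s,
$$
and this continuous version of $X^u$ belongs to $\bbS^{3/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Write $\bbE^u$ for expectation under $\p^u$. The density
$\Lambda := d\p/d\p^u = \exp(\int_0^T u \, dW^u - \frac12 \int_0^T |u|^2 ds)$ satisfies
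$\bbE^u \Lambda^4 \le e^{6T}$. By H\"older's inequality,
$$
\bbE |F^u|^{3/2} = \bbE^u \big[|F^u|^{3/2} \Lambda\big]
\le \big(\bbE^u |F^u|^2\big)^{3/4} e^{3T/2} = \big(\bbE F^2\big)^{3/4} e^{3T/2}.
$$

b) The claim is that $X^u_t = x + \int_0^t b^u_s ds + \int_0^t Z^u_s dW^u_s$. For elementary $b$ and $Z$
the integrals are finite sums, and this is the definition of the shift. The general case follows
by approximating $b$ and $Z$ in $\bbH^2$, since the shift carries the $L^2$- and $\bbH^2$-norms under $\p$ to those
under $\p^u$, and $W^u$ is a $\p^u$-Brownian motion. The last assertion is a) for $F = \sup_t |X_t|$,
with the supremum taken over rational $t$.
\end{proof}

\begin{lemma} \label{lemmalip}
Let $F \in \bbD^{1,2}$ be $\scF_t$-measurable with $|D^i_r F| \le c$ $dr \otimes d\p$-a.e. for a constant $c$.
If $u = h e_i$ for a predictable process $h$ with $|h| \le 1$, then
$$
|F^u - F| \le c \int_0^t |h_r| dr.
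$$
\end{lemma}

\begin{proof}
Replacing $h$ by $h 1_{[0,t]}$ does not change $F^u$, so we can assume $t = T$. For $G \in \bbD^{1,2}$ put
$N(G) := \int_0^T (|D^i_r G| - c)^+ dr$. Suppose first that $G$ is of the form \eqref{smooth}.
By Lemma \ref{lemmashift} b), the shift by $\lambda u$, $0 \le \lambda \le 1$, adds
$\lambda \int_0^T k^i_j(r) h_r dr$ to the $j$-th argument of $\phi$. The ordinary chain rule thus gives
$$
\Big| \frac{d}{d\lambda} G^{\lambda u} \Big| = \Big| \int_0^T (D^i_r G)^{\lambda u} h_r dr \Big|
\le c \int_0^T |h_r| dr + N(G)^{\lambda u}.
$$
Integrating over $\lambda \in [0,1]$ and applying Lemma \ref{lemmashift} a) to each $\lambda u$, we obtain
$$
\bbE \Big[ \Big( |G^u - G| - c \int_0^T |h_r| dr \Big)^+ \Big] \le e^T \|N(G)\|_{L^2}.
$$
Both sides are continuous in $G$ for the norm $\|.\|_{1,2}$, the left one by Lemma \ref{lemmashift} a).
So the inequality extends to all of $\bbD^{1,2}$. For $G = F$ its right side is zero.
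\end{proof}

\end{document}
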